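# How far can a head go? Components, diameter and hardness for head moves on phylogenetic networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Janssen proved that every tier $k>0$ of phylogenetic network space is connected by distance-2 head moves, that its head move diameter on $n$ leaves is at most $6n+6k-4$, and that head move distance is NP-hard when $k$ is unbounded. We strengthen all three results. First, we determine the components of every tier under distance-1 head moves. It follows that any two networks in a tier $k>0$ are joined by a sequence of head moves of which all but at most two have distance 1. Next, we bound the diameter by $3n+3k-1$ and by $(\frac32+o(1))(n+k)$, and we give the lower bound $n+\frac76k-O(1)$. Finally, we show that head move distance is NP-complete in every fixed tier $k>0$.

## 1 Introduction

Phylogenetic networks describe evolutionary histories in which lineages can merge as well as split. Optimal networks are usually hard to find, so one often searches or samples by making small changes, called rearrangement moves (see, e.g., van Iersel et al., 2026). Examples are rSPR and rNNI moves (Gambette et al., 2017), SNPR moves (Bordewich et al., 2017) and tail moves (Janssen et al., 2018).

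A head move relocates the lower end of a reticulation edge. Janssen (2021) showed that these moves connect each tier $k>0$, and that distance-2 head moves suffice while distance-1 head moves do not. That paper also bounds the diameter by $6n+6k-4$, the best bound we know of in the literature, and proves that computing the distance is NP-hard. It leaves open which networks are connected by distance-1 head moves, and whether the distance is hard to compute in a fixed tier.

We settle both questions and improve the diameter bound. In Section 3 we describe the components under distance-1 head moves completely (Theorem 1), and deduce that two longer moves are always enough. In Section 4 we lower the diameter bound to $3n+3k-1$ (Theorem 2) and asymptotically to $\frac32(n+k)$, uniformly in $n$ and $k$ (Theorem 3). Our lower bounds (Theorem 4) come within a factor $\frac32$ of this, but we do not determine the exact constant. In Section 5 we prove NP-completeness in each tier, already for a single reticulation (Theorem 5).

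## 2 Preliminaries

### 2.1 Networks and moves

A *network* on $X$ is a directed acyclic graph without parallel edges. It has one root (indegree 0, outdegree 1) and leaves (indegree 1, outdegree 0) labelled bijectively by $X$. Its other nodes are *split nodes* (indegree 1, outdegree 2) and *reticulations* (indegree 2, outdegree 1). Networks are taken up to isomorphisms that preserve labels. *Tier $k$* consists of the networks with $k$ reticulations. With $n=|X|$, such a network has $n+k-1$ split nodes. We allow $n=1$ in Sections 2 and 3 only.

The child of the root is the *top*. A node $u$ is *above* $v$ if there is a directed path, possibly of length zero, from $u$ to $v$.

Let $v$ be a reticulation with parents $u,p$ and child $c$. The *head move* of $(u,v)$ to an edge $f$ deletes $(u,v)$, subdivides $f$ with a node $v'$, suppresses $v$, and adds $(u,v')$. The result must be a network. It is a *distance-$d$* move if, after the subdivision, an undirected path of at most $d+1$ edges joins $v$ and $v'$. Thus distance 1 means that $f$ is incident with $p$ or $c$. *Tail moves* are defined symmetrically. The reverse of a move is a move of the same type and distance. We write $d(N,N')$ for the head move distance and $\Delta_k(n)$ for the head move diameter of tier $k$.

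The edge $(u,v)$ is *head movable* if $(p,c)$ is not an edge. Its head can then be moved to any edge $(a,b)$ with $a\ne u$ and $b$ not above $u$. Every reticulation has a head movable incoming edge, because its child has at most one other parent. Symmetrically, every split node has a *tail movable* outgoing edge, and its tail can be moved to the root edge.

We use one earlier result on rearrangements.

**Proposition 1** (Gambette et al., 2017; see also Janssen et al., 2018). *For $n\ge2$ and $k\ge0$, any two tier-$k$ networks on $X$ are joined by a sequence of distance-1 head moves and distance-1 tail moves.*

### 2.2 Slots and funnels

The *main nodes* are the nodes other than the reticulations. A *slot* is an edge leaving a main node, its *owner*. The two slots of a split node are *twins*. Following a slot downwards, the first main node we meet is its *target*. The *skeleton* is the directed multigraph on the main nodes with an arc from owner to target for each slot.

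The slots with target $v$ are the tips of a binary tree, the *funnel* of $v$, whose inner nodes are reticulations. A funnel is *clean* if no two twins are siblings in it. An arrangement of the slots into funnels describes a network exactly when all funnels are non-empty and clean and the skeleton is acyclic. A head move prunes a proper subtree of a funnel and regrafts it in some funnel. Hence main nodes and slots can be followed along a sequence of head moves.

**Lemma 1.** *A clean funnel with at least two slots has a slot whose deletion leaves it clean. Moreover, we can delete one slot from each pair of twins in a clean funnel, one at a time, so that it stays clean throughout. This remains true if one prescribed pair is to be spared.*

*Proof.* If deleting $e$ destroys cleanliness, then $e$ and two twins form a subtree with three tips. Either of those twins can be deleted safely, which proves the first claim. Now take a pair that is not spared. If neither member can be deleted, they lie in two different such subtrees. The twins of at least one of these subtrees are not spared, and we delete one of them. Repeat. ∎

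### 2.3 Handles

Janssen (2021) stores reticulations near the root and uses one of them to rearrange the rest of the network. We use the following version of that idea.

**Definition 1.** Let $M$ be a network with a split node. We write $M^+$ for any network obtained by subdividing the root edge with a node $t$, subdividing another edge with a node $r$, and adding the edge $z=(t,r)$. We call $z$ a *handle*.

A network has a handle exactly when its top has a head movable outgoing edge.

**Lemma 2.** *Any two choices of $M^+$ are at most one head move apart, and they are joined by distance-1 head moves. If a head or tail move turns $M$ into $M'$, then at most four head moves turn any $M^+$ into some $M'^+$. If that move has distance 1, then $M^+$ and $M'^+$ are joined by distance-1 head moves.*

*Proof.* The head of $z$ can be moved to any non-root edge of $M$, and these edges form a connected graph. This gives the first claim. To copy a head move of $(u,v)$, put $r$ on $(u,v)$ and move the head of $(r,v)$ instead.

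Now suppose a tail move takes the split node $u$ from a path $p,u,c$ to an edge $(a,b)$ not incident with $u$. Let $t$ play the role of the root of $M$. Form $W$ by replacing $(p,u),(u,c)$ with
$$(t,u),\quad(p,r),\quad(u,r),\quad(r,c).$$
If $p=t$, then $W$ is $M^+$ with its handle on $(u,c)$. Otherwise, $W$ arises from $M^+$ with its handle on $(p,u)$ by the valid distance-1 head move of $(p,r)$ to $(u,c)$.

Form $W'$ in the same way from $M'$ and the path $a,u,b$. Moving the head of $(u,r)$ to $(a,b)$ turns $W$ into $W'$. This move has distance 1 if the tail move has. ∎

## 3 Local head moves

In this section, *local move* means distance-1 head move.

### 3.1 What local moves preserve

Local moves meet two obstacles. A head cannot climb through a cut-edge, and two reticulations can lock each other in place.

**Definition 2.** A *knot* $(w,p,r,c,x)$ consists of five edges
$$(w,r),\quad(p,r),\quad(p,c),\quad(r,c),\quad(c,x),$$
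where $x$ is a leaf and $w$ is strictly above $p$. The reticulations $r$ and $c$ are *knotted*. The *bare knot* is the one-leaf network consisting of a knot, the edge $(w,p)$ and the root edge.

**Definition 3.** If the edge entering a split node $t$ is a cut-edge, then this edge and everything below it form a *pendant subnetwork*. For each unknotted reticulation, take the smallest pendant subnetwork that contains it below its top. The maximal subnetworks among these are the *cores* of the network. A network is *prime* if it is its own core.

Apart from their roots, pendant subnetworks are nested or disjoint. So the cores are disjoint, each core is prime, and every reticulation outside the cores is knotted.

**Lemma 3.** *A local move of an edge entering a knotted reticulation gives an isomorphic network.*

*Proof.* The receiving edge is an edge of the knot, the edge entering $p$, or one of the other two edges at $w$. These last edges all end above $p$. Moving an edge with tail $p$ or $r$ there creates a cycle, and moving $(w,r)$ there leaves parallel edges from $p$ to $c$. So the move stays inside the funnel of $x$. This funnel has three slots, two of which are twins, and up to exchanging the twins there is only one such clean funnel. ∎

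**Lemma 4.** *A local move that changes the isomorphism type replaces one core by a prime network with the same leaves and the same number of reticulations. This network and the other old cores are the cores of the result.*

*Proof.* By Lemma 3, the moving head is unknotted, so it lies in a core. The receiving edge is incident with a neighbour of this head, so it belongs to the same core. It is not the root edge of the core, as that would create a cycle. Hence the move is a local move of that core. Knots outside the cores are unaffected.

It remains to show that a local move cannot turn a prime network $P$ into a non-prime network $P'$. If it did, the reverse move would take place inside a core of $P'$. The cores of $P'$ would then give proper pendant subnetworks of $P$ containing all its unknotted reticulations. This contradicts that $P$ is prime. ∎

### 3.2 Nothing else is preserved

We first show how to create a handle. In the next lemma, cycles are undirected.

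**Lemma 5.** *Let $N$ be a network with top $t$ and at least one reticulation.*

1. *If $t$ lies on no cycle, then one head move creates a handle.*
2. *If $t$ lies on a cycle, then $t$ can be given a reticulation child by at most one head move, and also by a sequence of local moves.*
3. *Suppose $t$ has a reticulation child $r$, but $N$ has no handle. Then one local move creates a handle, unless there is a knot $(t,p,r,c,x)$ in which the parent of $p$ is a split node. In that case, either $N$ is the bare knot or one distance-2 head move creates a handle.*

*Proof.* (1) Both outgoing edges of $t$ are cut-edges. Take a head movable edge below one of them and move its head to the other. The edge from $t$ to the new reticulation is head movable.

(2) Suppose the children $c_1,c_2$ of $t$ are not reticulations. They have a common descendant. A highest one is a reticulation $r$ with parents $u_1,u_2$, where $u_i$ is below $c_i$ but not below the other child. We may assume that $(u_1,r)$ is head movable. Its head can be placed on any edge of a path from $t$ through $c_2$ to $u_2$. Move it to $(t,c_2)$, either at once or one edge at a time.

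(3) Let $p$ be the other parent of $r$ and let $c$ be its child. As $(t,r)$ is not head movable, $(p,c)$ is an edge. Let $x$ be the child of $c$ and let $q$ be the parent of $p$. In each of the following cases, the given move makes $(t,r)$ head movable.

- **$x$ is not a leaf.** Move the head of $(p,c)$ to an outgoing edge of $x$. This move is local.
- **$q$ is a reticulation.** Move a head movable incoming edge of $q$ to $(p,c)$. This move is local.
- **$x$ is a leaf and $q\ne t$ is a split node.** Move the head of $(r,c)$ to the outgoing edge of $q$ other than $(q,p)$. This move has distance 2.

In the remaining case $x$ is a leaf and $q=t$, so $N$ is the bare knot. ∎

**Lemma 6.** *Every prime network can be given a handle by local moves.*

*Proof.* We use induction on the number of reticulations. The top $t$ of a prime network $N$ lies on a cycle, and local moves keep $N$ prime. The bare knot is not prime. So by Lemma 5 we may assume that there is a knot $(t,p,r,c,x)$ in which the parent $q\ne t$ of $p$ is a split node.

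Delete $r,c,x$, suppress $t$, and regard $p$ as a leaf. This gives a network $M$ with fewer reticulations. Since $q$ is a split node, a reticulation of $M$ is knotted in $M$ exactly when it is knotted in $N$.

As $N$ is prime, some unknotted reticulation lies in no proper pendant subnetwork of $N$. The core of $M$ containing it must contain $p$, since otherwise that core would be such a subnetwork. By induction, local moves give this core a handle. By Lemma 2 we can then slide the handle to the edge entering $p$. All these moves are also valid local moves in $N$. The parent of $p$ is now a reticulation, so Lemma 5(3) finishes the proof. ∎

**Lemma 7.** *Any two tier-$k$ networks on $X$ that have handles are joined by local moves.*

*Proof.* Write the networks as $M^+$ and $M'^+$. For $n\ge2$, combine Proposition 1 with Lemma 2.

For $n=1$ we use induction on $k$. There is no one-leaf network in tier 1, and the only one in tier 2 is the bare knot. We claim that every one-leaf network in a higher tier is prime. It has at most one knot, so this is clear if it has no proper pendant subnetwork. Otherwise those subnetworks are nested, and the largest contains the knot if there is one. Paths from the two children of the top must merge before entering it, which gives an unknotted reticulation outside it.

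Hence $M$ and $M'$ are equal or both prime. They are joined by local moves by Lemma 6 and induction, and Lemma 2 applies. ∎

**Theorem 1.** *Two networks $N,N'$ are joined by distance-1 head moves if and only if $N'$ is obtained from $N$ by replacing each core with a prime network that has the same leaves and the same number of reticulations.*

*Proof.* Necessity is Lemma 4. For sufficiency, apply Lemmas 6 and 7 inside each core. ∎

**Corollary 1.** *For $n\ge2$ and $k\ge1$, any two tier-$k$ networks on $X$ are joined by a sequence of head moves of which all but at most two have distance 1.*

*Proof.* By Lemma 5, each network gets a handle through local moves and at most one other move. Apply Lemma 7. ∎

The number two cannot be lowered. Take two tier-1 networks whose cores have disjoint leaf sets. The tail of a moving edge lies in the core both before and after the move, and it stays above some fixed leaf. So no single head move joins the two components.

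Janssen's distance-2 theorem also follows. By induction on size, every network with a reticulation, other than the bare knot, gets a handle through distance-2 moves. Only Lemma 5(1) needs attention. There we may assume that the subnetwork at a child $t'$ of $t$ is the bare knot or has a handle on a leaf edge. The reticulation child of $t'$ then has a head movable incoming edge that does not leave $t'$. For this edge, the move in Lemma 5(1) has distance 2.

## 4 Head move diameter

From now on, $n\ge2$ and $k\ge1$.

### 4.1 Moving each slot once

We would like to send each slot straight to its final position. However, the last slot of a funnel cannot leave before another has arrived, and these waiting relations can form cycles. The handle breaks each cycle at the cost of one move, much as in sorting by star transpositions (Akers and Krishnamurthy, 1989).

Let $M,M'$ be networks on $X$ with the same main nodes, $s$ of which are split nodes. Suppose the union of their skeletons is acyclic, so that in particular they have the same top. Let $F$ be a set of pairs $(u,v)$ that are arcs of both skeletons, have distinct heads $v$, and include the root arc.

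A non-root main node is *loose* if no pair in $F$ enters it. For each loose node $v$, choose parents $p(v)$ and $p'(v)$ in the skeletons of $M$ and $M'$. A *circuit* is a cyclic sequence of distinct loose nodes $v_i$ with $p(v_i)=p'(v_{i+1})$ for all $i$. Let $\gamma$ be the maximum number of disjoint circuits. Let $\beta$ be the number of pairs outside $F$ that are double arcs in both skeletons.

**Lemma 8.** *In this situation, $d(M^+,M'^+)\le 2s+2-|F|+\beta+\gamma$.*

*Proof.* Call a pair in $F$ *thick* if it is a double arc in both skeletons, and let $\theta$ be the number of thick pairs. Apply Lemma 1 to every funnel of $M$, sparing the twins of thick pairs, and call the deleted slots *early*. Do the same in $M'$ and call the deleted slots *late*.

At each split node we identify the slots of $M$ with those of $M'$, so that each slot has an old and a new target.

- **No early or late slot.** Identify slots with equal targets as far as possible.
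- **Only an early slot.** Identify it with a slot that has a different target.
- **Only a late slot.** Identify it with a slot that has a different target.
- **Both, with different targets.** Identify the early slot with the slot that is not late.
- **Both, with the same target.** Identify them, and call this slot *parked*.

There are $\beta$ parked slots. For $(u,v)\in F$, the slots of $u$ whose old and new targets are both $v$ are called *fixed*. There are $|F|+\theta$ fixed slots. None is early or late, and none will move.

A slot is *settled* if it is fixed or has been moved to its new target. We maintain that in each funnel the unmoved slots induce the same tree as in $M$, and the settled slots induce the same tree as in $M'$. This holds initially, since a funnel has at most two fixed slots. It can be preserved whenever a slot is inserted. There are three phases.

1. Move the early slots in their order of deletion. A parked slot goes to a leaf other than its target, and the other early slots are settled.
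2. Settle all remaining slots that are not late, in an order chosen below.
3. Settle the late slots in the reverse of their order of deletion.

Every arc that occurs lies in one of the two skeletons, ends at a leaf, or is the handle $z$. So no cycle arises. The handle never shares a funnel with its twin. By the identification above, other twins share a funnel only when both are unmoved or both are settled. During Phase 2 this happens only for thick pairs.

In Phase 1, the unmoved slots of each funnel form a non-empty clean tree. In Phase 3, the settled slots do. Hence these two phases are valid.

In Phase 2 we must keep the funnels of loose nodes non-empty and keep the twins of thick pairs from becoming siblings. For a loose node $v$, let $e_v$ be the non-early slot from $p(v)$ to $v$ in $M$. For the head $v$ of a thick pair, let $e_v$ be a non-early slot in its old funnel such that the twins are not siblings in the tree induced by them and $e_v$. It exists by Lemma 1. Define $e'_v$ in the same way using $M'$, $p'$ and non-late slots. It suffices to settle $e'_v$ before moving $e_v$, for every such $v$.

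Each slot has at most one predecessor and one successor under these requirements, so they form disjoint paths and cycles. Process each path in order. For a cycle, choose a requirement on it, say for $v$, and move $z$ so that it becomes the sibling of $e_v$. Then $z$ takes over the role of $e_v$, and we can process the cycle from $e_v$ to $e'_v$. Afterwards $z$ is free to move again. There are at most $\theta+\gamma$ cycles.

One last move puts $z$ in its required position. The number of moves is at most
$$(2s+1-|F|-\theta)+\beta+(\theta+\gamma)+1. \qquad ∎$$

**Theorem 2.** *For all $n\ge2$ and $k\ge1$, we have $\Delta_k(n)\le3n+3k-1$.*

*Proof.* By Lemma 5, at most two moves on each side give networks $M^+$ and $M'^+$, where $M,M'$ have $s=n+k-2$ split nodes. Identify these split nodes along topological orders, and choose $F$ maximal.

By maximality, no circuit has length one. Also, the tail of a pair counted by $\beta$ has no loose target. So there are at most $2(s-\beta)$ loose nodes, and $\gamma\le s-\beta$. Lemma 8 gives at most $3s+1+4$ moves in total. ∎

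### 4.2 Aligning two networks

To improve on Theorem 2, we identify the split nodes so that $|F|\ge s/2$ while $\beta$ and $\gamma$ are small. We may first spend a few arbitrary head and tail moves, because Lemma 2 copies them at constant cost. All constants implied by $O(\cdot)$ are absolute.

A *stem* is a directed path in the network that starts at the top and consists of split nodes. Initially the stem is just the top. We use two operations.

**Draining** a main node $v$ into a leaf $x\ne v$ leaves one slot in the funnel of $v$ and sends the others to $x$. This takes at most two head moves. If there are at least three slots, use Lemma 1 to regraft one of them directly above $v$, and then move all the others, as one subtree, to the edge entering $x$. If there are two slots, at least one can be moved to that edge without creating parallel edges.

**Lifting** a split node $u$ outside the stem consists of draining $u$ and then moving the tail of a tail movable outgoing edge of $u$ to the root edge. The node $u$ becomes the first node of the stem. If $p$ is its parent after draining, and $w$ is the target of its other slot, then the arcs $(p,u),(u,w)$ are replaced by $(p,w)$. Arcs between split nodes other than $u$ survive.

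Suppose the split nodes have integer *heights*. A slot is *bad* if its owner and target are split nodes outside the stem and the target's height does not exceed the owner's.

**Lemma 9.** *Lifting never increases the number of bad slots. If there are $b$ bad slots, then at most $2b$ lifts remove them all.*

*Proof.* If the new arc $(p,w)$ is bad, then $(p,u)$ or $(u,w)$ was bad. This proves the first claim. It also shows that the number drops when the moving edge is bad.

Take a bad slot with owner $u$ and target $v$, and drain $u$. If the slot is now tail movable, lift $u$ using it. Otherwise, the other child $c$ of $u$ is also a child of the parent $p$ of $u$. Lift $u$ using $(u,c)$. Either the number of bad slots drops, or the new slot from $p$ to $v$ is bad. In the latter case, drain $p$. The other parent of $c$ is now the top, whose children are $c$ and a stem node, so it is not the parent of $p$. Hence the bad slot of $p$ is tail movable, and we lift $p$ using it. ∎

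**Lemma 10.** *The $s$ split nodes of a network have a topological order such that, for every $L$, all but at most $1+s/L$ of them have a skeleton parent among the $L$ preceding nodes.*

*Proof.* Run a depth-first search from the top, in the skeleton restricted to the split nodes. At each node, first visit the child from which more nodes can be reached through unvisited nodes. In the search tree, the subtree of a second child is then no larger than that of the first child.

Reverse postorder is a topological order. In it, a node comes more than $L$ places after its tree parent only if that parent has two subtrees of size at least $L$. There are at most $s/L$ such parents. ∎

The next lemma rests on the following observation. If each node of a large binary tree keeps one of its two slots at random, the tree falls into paths whose length distribution hardly depends on the tree.

**Lemma 11.** *Let $0<\varepsilon<1$, let $J\geq1$ satisfy $\sum_{j>J}j2^{-j-1}\le\varepsilon$, and let $Q$ be a positive integer. For all sufficiently large $s$, any two networks with $s$ split nodes can be changed by $O(\varepsilon s)$ head and tail moves so that the following hold.*

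1. *In each network, the split nodes are partitioned into a stem of $O(\varepsilon s)$ nodes and at most $s/2$ directed paths of the skeleton, called cells. Each cell has at most $J$ nodes.*
2. *The nodes of the cells have heights that increase by one along each cell, and no slot is bad.*
3. *For all $j$ and $h$, the number of $j$-node cells starting at height $h$ is the same multiple of $Q$ in both networks.*

*Proof.* Put $\eta=\varepsilon/(QJ^2)$ and $K=\lceil1/\eta\rceil$. Order the split nodes of each network by Lemma 10. The *span* of an arc between split nodes is the difference between the positions of its ends.

**Choice of scale.** Given $L$, put $C=KL$ and $H=KC$, and fix a multiple $B=B(L)$ of $2^{J+1}HQ$ with $B\ge CH^2K^2$. Let $L_1=K$ and $L_{i+1}=B(L_i)$. The two networks together have at most $4s$ arcs between split nodes. So for some $i\le4K$, at most $\eta s$ of these have span in $(L_i,L_{i+1}]$. Fix $L=L_i$. Then $C,H,B$ are bounded independently of $s$.

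**Heights.** In each network, cut the order into consecutive *blocks* of $B$ nodes, and cut the blocks into *clusters* of $C$ nodes. The last block and cluster may be incomplete. The *level* of a node is the number of arcs of a longest skeleton path that ends at it and lies within its cluster. Give each cluster an independent uniform *shift* in $\{1,\dots,H\}$. A node in block number $b$ gets height
$$2Hb+\text{shift}+\text{level}.$$

A bad slot must join two clusters of one block. At most $2L$ arcs of span at most $L$ leave each cluster, and at most $\eta s$ arcs have span in $(L,B]$. So there are $O(\eta s)$ bad slots, whatever the shifts. By Lemma 10, the number of nodes of level zero is at most $L\lceil s/C\rceil+1+s/L=O(\eta s)$.

**Random paths.** For each node of positive level, *mark* one slot that reaches it from the previous level of its cluster. Independently, let every split node *pick* one of its two slots uniformly at random. The slots that are both marked and picked partition the split nodes into maximal paths, possibly single nodes. Height increases by one along these paths.

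Consider a complete block with $\sigma$ nodes of level zero. At most $2^{j-1}\sigma$ of its nodes have level less than $j-1$. Every other node ends exactly one marked $j$-node path, all of whose slots are picked with probability $2^{1-j}$. So the expected number $a_j$ of marked and picked $j$-node paths, maximal or not, satisfies
$$2^{1-j}B-\sigma\le a_j\le2^{1-j}B.$$
The expected number of maximal $j$-node paths is therefore
$$a_j-2a_{j+1}+a_{j+2}\ge2^{-j-1}B-2\sigma.$$

For $C\le\tau\le H$ and $j\le J$, let $Y$ count the maximal $j$-node paths of this block that start at height $2Hb+\tau$. Put $y_j=2^{-j-1}B/H$, which is a multiple of $Q$. Each path gets this starting height with probability $1/H$, so $\mathbb EY\ge y_j-2\sigma/H$. Moreover, $Y$ is a sum of $B/C$ independent terms in $[0,C]$. Its standard deviation is thus at most $\sqrt{BC}\le\eta B/H$, and
$$\mathbb E\max(0,y_j-Y)\le(2\sigma+\eta B)/H.$$
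Summed over all $j$, $\tau$ and complete blocks, the expected shortfall is $O(J\eta s)$. In each network, fix an outcome whose total shortfall is at most its expectation.

**Selecting the cells.** Remove the bad slots by $O(\eta s)$ lifts, and discard every path that meets the stem. Ideally, for each $j$, $\tau$ and complete block, we would now choose $y_j/Q$ groups of $Q$ paths in both networks. This would give at most $s/2$ cells, covering
$$\Big\lfloor\frac sB\Big\rfloor B\cdot\frac{H-C+1}{H}\sum_{j\le J}j2^{-j-1}\ge(1-O(\varepsilon))s$$
nodes. Each missing or discarded path makes us give up at most one group in both networks. This loses $O(J\eta s)\cdot QJ=O(\varepsilon s)$ nodes.

Finally, lift all split nodes that are neither in the stem nor in a chosen cell. This preserves the cells and creates no bad slot. ∎

**Theorem 3.** *We have $\Delta_k(n)\le(\frac32+o(1))(n+k)$ as $n+k\to\infty$, uniformly over $n\ge2$ and $k\ge1$.*

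*Proof.* Fix $\varepsilon$ and $J$ as in Lemma 11, put $R=\lceil1/\varepsilon\rceil$, and take $Q$ large in terms of $J$ and $R$. Create handles as in Theorem 2, and apply Lemma 11 to the underlying networks $M,M'$.

Choose leaves $x\ne y$. In $M$, drain into $x$ every other leaf that has more than $R$ slots in its funnel. In $M'$, drain $x$ into $y$. By Lemma 2, everything so far costs $O(\varepsilon s)$ head moves.

Identify the two stems in order. For each length and starting height, match the cells of $M$ with those of $M'$ by an independent uniformly random bijection, and identify matched cells node by node. The union of the skeletons is acyclic, since all arcs follow the order root, stem, cells by height, leaves. Let $F$ consist of the root arc and the arcs along the stem and the cells. Then $|F|\ge s/2$. The loose nodes are the leaves and the first nodes of cells, so $p$ and $p'$ can be chosen before the matching. By Lemma 8, it suffices to show that $\beta$ and $\gamma$ have expectation $O(\varepsilon s)$.

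**Double arcs.** Stem nodes contribute $O(\varepsilon s)$ to $\beta$. Any other double arc $(u,v)\notin F$ of $M'$ starts at the last node of a cell. If $v$ is a leaf, then $v\ne x$, so $v$ has at most $R$ parents in the skeleton of $M$. The node $u$ is identified with one of these with probability at most $R/Q$. Otherwise $v$ lies in another cell. Given the partner of $u$, the node $v$ is identified with the target of that partner's double arc with probability at most $1/(Q-1)$. Hence $\mathbb E\beta=O(\varepsilon s)$.

**Circuits.** There are at most $2s+1$ loose nodes. In a family of disjoint circuits, $O(\varepsilon s)$ are therefore longer than $R$, and $O(\varepsilon s)$ contain a node $v$ with $p(v)$ in the stem. We show that a given loose node $v_1$ of $M$ lies on any other circuit with probability at most $\varepsilon$.

Let $\Gamma$ be the graph whose vertices are the cells of $M$, the cells of $M'$ and the leaves. For each loose node $v$ of $M$, join its cell, or $v$ itself if it is a leaf, to the cell of $p(v)$ if there is one. Do the same in $M'$ with $p'$. The graph $\Gamma$ has no loops, has maximum degree at most $2J+1$, and does not depend on the matching.

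To trace a circuit from $v_i$, we pass from $p(v_i)$ to its partner in $M'$, choose one of its two targets, and pass back to $M$ to find $v_{i+1}$. Fix one of the $2^R$ sequences of choices. Stop if the conditions for a circuit fail or the stem is reached. The trace asks at most $2R$ times for the partner of a cell.

Call an answer a *collision* if it is within distance two in $\Gamma$ of the cell or leaf of $v_1$, of a cell asked about so far, or of an earlier answer. A return to $v_1$ requires a collision. Each cell asked about after the first is at distance one or two from the previous answer. So until the first collision, it has not occurred in any earlier question or answer, and its partner is uniform among at least $Q-2R$ cells. The required probability is thus at most
$$2^R\cdot2R\cdot\frac{(4R+1)(2J+2)^2}{Q-2R}\le\varepsilon .$$

Some matching therefore gives a total of at most $(\frac32+O(\varepsilon))s$ head moves. As $s=n+k-2$ and $\varepsilon$ is arbitrary, the theorem follows. ∎

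### 4.3 Lower bounds

Fix a sequence of head moves from $N$ to $N'$, and identify main nodes and slots along it. A slot is *unchanged* if it has the same target in $N$ and $N'$. The *transport graph* $T$ has the non-root main nodes as its vertices. It has a single arc $(v,w)$, for $v\ne w$, whenever some slot has target $v$ in $N$ and target $w$ in $N'$. A weak component of $T$ is *tight* if it contains an arc and each of its nodes is the target of only one slot in $N$.

The first half of the next proof is an agreement forest argument (cf. Bordewich and Semple, 2005; Klawitter, 2018).

**Lemma 12.** *The length of the sequence is at least the number of arcs of $T$ plus the number of its tight components.*

*Proof.* We maintain a partition of the slots and targets into *parts* that span edge-disjoint subtrees of the current funnels. Initially each funnel is one part. A move cuts one edge, so it separates at most one part, which we then split in two. Each split adds exactly one part without a target. A final part lies within one funnel of $N$ and one funnel of $N'$, so each arc of $T$ needs its own part without a target. Hence there are at least as many splitting moves as arcs.

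Now start with the components of $T$ as groups and read the moves backwards. Whenever a move goes between two groups, merge them. Such a move is the last one between its source group $U$ and the complement of $U$. After it, the slots in the funnels of $U$ are those that end in $U$, and these are exactly the slots that started in $U$. So the moved slots started outside $U$, while everything left behind started inside. The move therefore splits no part.

No move enters or leaves a final group. If all funnels of a final group have one slot, then none of its slots ever moves. So every tight component is merged with a component that has a larger funnel. This requires at least as many merges as there are tight components. ∎

**Theorem 4.** *We have $\Delta_k(n)\ge n+\frac76k-O(1)$ and $\Delta_k(n)\ge\frac{13}{12}n-k-O(\log n)$.*

*Proof.* **The first bound.** Put $s=n+k-1$ and $m=\lfloor k/2\rfloor$. The network $N$ has split nodes $u_1,w_1,\dots,u_m,w_m$, followed by a path $P$ that starts at $u_{m+1}$ and contains the remaining split nodes. For $i\le m$, the targets of $u_i$ are $w_i$ and $u_{i+1}$, and both targets of $w_i$ are $u_{i+1}$. The $n$ or $n+1$ remaining slots of $P$ go to the leaves, with twins going to different leaves.

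In $N'$, all but at most three split nodes form a full binary tree. Its $s/2-O(1)$ *bottom nodes*, which have no split child, come in sibling pairs. The exceptional split nodes form a path above this tree. All remaining slots go to leaves, again with twins going to different leaves. We arrange that all but at most three leaves have a single slot and come in pairs with a common parent.

Consider a sequence from $N$ to $N'$. We ignore the exceptional nodes, which changes the counts by $O(1)$. Two slots from the old funnel of $u_{i+1}$ can have the same new target only if this target is a leaf and one slot belongs to each of $u_i,w_i$. In that case we *link* $u_i$ and $w_i$, and both are bottom nodes.

Let $G$ be the graph on the split nodes formed by the links and the unchanged slots. A linked $w_i$ has degree one in $G$, so $G$ is a forest, say with $\kappa$ components. Let $\lambda$ be the number of unchanged slots into leaves. Then $T$ has at least
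$$2s-(s-\kappa)-\lambda-O(1)$$
arcs.

Up to $O(1)$ exceptions, those $\lambda$ slots have distinct owners, which are bottom nodes lying on $P$. Because the leaves of $N'$ are paired, $\lambda\le n/2+O(1)$. All but at most one of the components meeting $P$ are subpaths of $P$, and these contain at most one bottom node.

Every component contains at most three bottom nodes. Indeed, the unchanged slots between split nodes can branch only at a node $u_i$ with children $w_i,u_{i+1}$, and then $w_i$ has no unchanged slot. So they form paths with pendant nodes. If a pendant node is a bottom node, so is its sibling, and the path ends there. This gives at most two bottom nodes, and a link adds at most one more.

It follows that $\kappa\ge\lambda+(s/2-\lambda)/3-O(1)$. By Lemma 12, the sequence has length at least $s+(s-n)/6-O(1)=n+\frac76k-O(1)$.

**The second bound.** We may assume that $n$ is large. Both networks start with a path of $k+1$ split nodes, each of which has one slot with target a leaf $x_0$. In $N$ this path continues as a caterpillar with leaves $x_1,\dots,x_{n-1}$ in order. In $N'$ it continues with a tree that joins $O(\log n)$ complete binary trees, of decreasing sizes given by the binary expansion of $n-1$. These carry the leaves in the same order, so their cherries are the pairs $x_{2i-1},x_{2i}$.

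Let $G$ be the forest of unchanged slots on the nodes of the complete trees. For all but $O(\log n)$ components, an arc of $T$ enters the highest node. The split nodes of a component form a path, and all but at most one component contain at most one leaf. It therefore suffices to find $n/12-k-O(\log n)$ components without leaves.

Mark the nodes of the complete trees that are $4,6,8,\dots$ edges above the leaves. There are $n/12-O(\log n)$ of them. Ignore the components that contain the last split node of $N$ or one of its first $k+1$. These contain at most $k+O(\log n)$ marked nodes. Consider any other component with $j\ge1$ marked nodes.

- **It contains the parent of a cherry of $N'$.** It then has at least $2j+1$ further split nodes. Their leaves in $N$ are consecutive and are isolated in $G$, so they include $j$ cherries of $N'$. The parents of these cherries lie in $j$ different components without leaves.
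- **It contains no such parent.** It then has no leaf itself. It has at least $2j-1$ split nodes, which give $j-1$ further components without leaves in the same way.

The runs of leaves obtained from different components are disjoint, and no component contains the parents of two cherries. So no component is counted twice. ∎

## 5 Hardness in each tier

We reduce from directed Hamiltonian cycle (Karp, 1972). A cheap sequence of moves will select a set of disjoint paths and cycles in a digraph, and Lemma 12 will charge for their number.

Let $D_0$ be a digraph with $q\ge1$ arcs and no loops or parallel arcs. Fix a vertex $v_0$ and put $R=2q+4$. The digraph $D$ has vertices $(v,r)$ with $r\in\mathbb Z_R$. Each arc $(u,v)$ of $D_0$ gives arcs from $(u,r)$ to $(v,r)$ if $v\ne v_0$, and from $(u,r)$ to $(v_0,r+1)$ otherwise. We call $(u,v)$ the *colour* of these arcs. Let $\nu$ be the number of vertices of $D$.

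**Lemma 13.** *If $D_0$ is Hamiltonian, then so is $D$. Otherwise, every partition of the vertices of $D$ into directed paths and cycles has at least $R$ members.*

*Proof.* A Hamiltonian cycle of $D_0$ lifts to one of $D$. Suppose $D_0$ has none, and consider a layer $r$ in which no path ends. The arcs of the partition with tails in this layer project to a partition of $D_0$ into cycles. One of these avoids $v_0$, and it comes from a cycle within layer $r$. So every layer contains the end of a path or a whole cycle. ∎

We now build two tier-$k$ networks $N,N'$ that differ only in their leaf labels.

**The shape.** A *gadget* is a rooted binary tree whose two sides each have $q$ cherries and no other leaves. Its cherries are indexed by side and colour, and each has a first and a second *position*. We use one *site* carrying a copy of a fixed gadget for each vertex of $D$, and $4q\nu-2qR$ sites carrying a single position. Number all sites $1,\dots,P$ and put $\Lambda=2q+3$.

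Take a path of split nodes below the root, the *spine*. Each of its first $k+1$ nodes has a slot with target a leaf $x_0$, and the funnel of $x_0$ is the same in both networks. This accounts for all $k$ reticulations. Site $a$ hangs from spine node number $k+1+\Lambda(a+2Pa^2)$. The spine ends two nodes after the last site. All its remaining slots lead to separate *spine leaves*, which have the same labels in both networks.

**The labels.** For each arc $(i,j)$ of $D$ and each side, create a leaf. Put it at the first position of the cherry with that side and the colour of $(i,j)$, in gadget $i$ of $N$ and in gadget $j$ of $N'$.

Pair the gadget positions still empty in $N$ with those still empty in $N'$, pairing each second position with itself. Give each pair $(\pi,\pi')$ its own single site $\sigma$ and two leaves. One is at $\pi$ in $N$ and at $\sigma$ in $N'$. The other is at $\sigma$ in $N$ and at $\pi'$ in $N'$.

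Call the leaves placed at sites *travellers*, and let $\mu$ be their number. Write $g_i$ and $g'_i$ for the highest nodes of gadget $i$ in $N$ and $N'$.

**Lemma 14.** *If $D_0$ is Hamiltonian, then $d(N,N')\le\mu-\nu+2q+2$.*

*Proof.* Identify the spines. For each arc $(i,j)$ of a Hamiltonian cycle of $D$, identify gadget $i$ of $N$ with gadget $j$ of $N'$. The nodes whose parent changes are the $\nu$ nodes $g_i$ and at most $\mu-2\nu$ travellers. For each of them, draw an arc from its new parent to its old parent. In the resulting digraph, every indegree equals the corresponding outdegree.

This digraph has at most $2q+1$ components with arcs. The spine nodes carrying gadgets form one cycle. The parents of all cherries with a given index are connected through the sites of their second positions, following the Hamiltonian cycle. Every spine node carrying a single site is adjacent to the parent of a cherry.

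An Euler circuit of a component lists nodes $v_1,\dots,v_j$ such that, cyclically, the old parent of $v_i$ is the new parent of $v_{i+1}$. Let $z$ be the slot from the top to $x_0$. Move $z$ to the edge entering $v_1$. Then, for $i=1,\dots,j$, move the old slot of $v_i$ to the edge entering $v_{i+1}$. After these $j+1$ moves, $z$ is free for the next component.

No cycle arises, because each moved slot ends at a leaf or leads from the spine to a gadget. No two twins ever share a funnel. A last move returns $z$, for a total of at most $(\mu-\nu)+(2q+1)+1$ moves. ∎

**Lemma 15.** *If $D_0$ is not Hamiltonian, then $d(N,N')\ge\mu-\nu+2q+3$.*

*Proof.* Take any sequence from $N$ to $N'$. Let $G$ be the forest of unchanged slots on the main nodes other than $x_0$. For such a node $v$, let $\delta(v)$ be its depth in $N'$ minus its depth in $N$. Then $\delta$ is constant on each component of $G$.

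Spine leaves have $\delta=0$. For a traveller going from site $a$ to site $b\ne a$, the value of $\delta$ is within $q+1$ of
$$\Lambda(b-a)\bigl(1+2P(a+b)\bigr).$$
So $\delta$ is non-zero and determines $(b-a)(1+2P(a+b))$. This number determines $b-a$ by reduction modulo $2P$, and then $a+b$. Consequently, a traveller can share its component with another leaf only if they are the two leaves of an arc of $D$.

Let $A$ be the set of arcs for which this happens, and let $f$ be the number of components without travellers. An arc of the transport graph $T$ leaves the highest node of every component except that of the root. Hence $T$ has at least $\mu-|A|+f-1$ arcs.

If $(i,j)\in A$, then the lowest common ancestor of its two leaves is the same node in both networks, so $g_i=g'_j$. The arcs of $A$ therefore have distinct tails and distinct heads. They partition $D$ into $\nu-|A|$ paths and some number $c$ of cycles.

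Call a vertex $i$ of $D$ *good* if the spine leaves just before and just after its site lie in one component of $G$. The path between them is then the same in both networks, so the slot with target $g_i$ in $N$ has target $g'_i$ in $N'$. If $i$ is not good, then one of these two leaves is isolated in $G$, or the component of the lower one has its highest node at the site's spine node or the next one. In either case we find a component without travellers. These components are different for different $i$, so at most $f$ vertices are not good.

On a cycle of $A$ with only good vertices, the nodes $g_i$ form a directed cycle of $T$. Each of them has just one slot in each network, so this cycle is a tight component. By Lemmas 12 and 13, the sequence has length at least
$$(\mu-|A|+f-1)+(c-f)=\mu-\nu-1+(\nu-|A|+c)\ge\mu-\nu-1+R. \qquad ∎$$

**Theorem 5.** *For every fixed $k\ge1$, it is NP-complete to decide whether two tier-$k$ networks are within a given head move distance.*

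*Proof.* The construction has polynomial size, so hardness follows from Lemmas 14 and 15. By Theorem 2, a shortest sequence together with a final isomorphism is a certificate of polynomial size. ∎

## 6 Discussion

Theorem 1 shows that a search using only distance-1 head moves can rearrange each core freely among prime networks, and can change nothing else. In particular, a search that starts from a network with a handle can reach every network of the tier below with a handle attached. By Theorem 5, finding shortest routes with unrestricted head moves is hard even when there is only one reticulation.

The exact diameter remains open. The smallest constant $c$ for which $\Delta_k(n)\le(c+o(1))(n+k)$ holds uniformly lies between $\frac76$ and $\frac32$. For fixed $k$, the ratio $\Delta_k(n)/n$ is asymptotically between $\frac{13}{12}$ and $\frac32$. The error term in our proof of Theorem 3 decreases slowly, so Theorem 2 is the relevant bound for networks of moderate size. That proof preserves only paths of split nodes, and preserving leaf edges or pieces of funnels as well is a natural way to look for a smaller constant.
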